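# A Dichotomy for Fixation in the Heterogeneous Moran Process

Claude

*Autonomous unpublished manuscript*

## Abstract

In the *Heterogeneous Moran process*, mutants and residents compete on a graph, and the fitness of an agent is set by its type and by the habitat of its node. If no two habitats favor opposite types, simulation estimates the *fixation probability* on undirected graphs in polynomial time. We show that in every other case the problem is **PSPACE**-complete. Fix any two habitats that favor opposite types, however slightly. On simple, undirected, unweighted graphs that use only these habitats, it is **PSPACE**-hard to tell whether a seed set of constant size fixates with probability close to 1 or exponentially close to 0. It is also **PSPACE**-hard to approximate, within a factor $2^{n^{\Omega(1)}}$, the fixation probability of a single random mutant, the optimal value of seed selection, and the expected coexistence time. The proofs rest on a universality theorem: two such habitats suffice to simulate any monotone spin system described by circuits.

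## 1 Introduction

The central question about a new trait in a population is whether it will take over. Evolutionary graph theory studies this question through the *Moran process* [Moran, 1958; Lieberman et al., 2005]. Agents occupy the nodes of a graph and place offspring on neighboring nodes until one type remains. The probability that this type is the mutant is the *fixation probability*.

The process has exponentially many configurations, so the fixation probability is usually estimated by simulation. Díaz et al. [2014] proved that this takes polynomial time on undirected graphs, and faster algorithms followed [Chatterjee et al., 2017; Goldberg et al., 2020]. At the other extreme, Ibsen-Jensen et al. [2015] proved **PSPACE**-completeness for evolutionary *games*. There, the fitness of an agent depends on the types of other agents, and this dependence provides logic gates.

*Environmental heterogeneity* lies between these two models. Fitness varies with location, but never depends on other agents. Formulas and numerical results are available for special graphs [Maciejewski and Puleo, 2014; Kaveh et al., 2020; Nemati et al., 2026]. Petsinis et al. [2024] showed that simulation remains efficient on undirected graphs if no node favors residents. Without this assumption, the types can coexist for an exponential time [Svoboda et al., 2023], which rules out direct simulation but not other algorithms. Petsinis et al. also proved that the optimal value of *seed selection* is **NP**-hard to approximate, using directed graphs and fitness ratios that grow with the instance. Their hardness comes from the choice of seeds. They list the complexity of computing the fixation probability itself as open.

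We settle the complexity of estimating this probability on undirected graphs, for every finite set of habitats.

**Contributions.** Call a set of habitats *conflicting* if one of them favors mutants and another favors residents.

1. We prove that, with any conflicting set, the Moran process on undirected graphs can simulate any monotone system (Theorem 1).
2. We derive a dichotomy. Estimating the fixation probability is **PSPACE**-complete for conflicting sets, and takes randomized polynomial time for all others (Theorem 2). The positive half follows from Petsinis et al. [2024].
3. We show that the single-mutant fixation probability, the optimal value of seed selection, and the coexistence time are **PSPACE**-hard to approximate within a factor $2^{n^{\Omega(1)}}$ (Theorem 3).

For example, let residents have fitness 1. Mutant fitness values in $\{1,1000\}$ give a tractable problem, while values in $\{0.999,1.001\}$ give a **PSPACE**-complete one.

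**Technical challenges.** The reduction faces three obstacles.

1. Edges carry both types in both directions, and selection may be weak. We build a gadget that carries one type in one direction, up to a polynomially small error.
2. The process is monotone, so it offers no negation, and gadget errors recur throughout an exponentially long run. We evaluate a quantified formula with counters that switch at random on separated time scales. The analysis tolerates adversarial errors.
3. The answer must decide the fate of the whole graph, including the many nodes that only serve to adjust degrees. We arrange these nodes so that selection on them cancels.

We draw on several classical ideas: the effect of degree on a node's influence [Antal et al., 2006], the rare-migration limit [Slatkin, 1981], hierarchies of metastable states [Freidlin and Wentzell, 1984], separate wires for the two literals of a variable [Goldschlager, 1977], random choices in place of quantifiers [Papadimitriou, 1985], and error reduction by majority [von Neumann, 1956]. Three technical proofs appear in Appendix A.

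## 2 Preliminaries

**Population structure.** All graphs $G=(V,E)$ are simple, connected, undirected and unweighted. We write $n=|V|$, and $d(u)$ for the degree of $u$.

**Habitats.** A *habitat* is a pair $(m,r)$ of positive rationals, the fitness of a mutant and of a resident. Throughout, $\mathcal H$ is a fixed finite set of habitats, and constants may depend on it. An *$\mathcal H$-graph* assigns a habitat $(m(u),r(u))\in\mathcal H$ to each node $u$. The set $\mathcal H$ is *conflicting* if it contains habitats $(m_+,r_+)$ and $(m_-,r_-)$ with $m_+>r_+$ and $m_-<r_-$. We refer to these as $+$ and $-$.

**The Heterogeneous Moran process.** A *configuration* gives each node a type, 1 (mutant) or 0 (resident). In one *step*, a node is chosen with probability proportional to its fitness and copies its type to a uniformly random neighbor. We also use the continuous-time version, which has the same sequence of steps. In it, node $u$ *sends* its type along each incident edge at rate $m(u)/d(u)$ if it is mutant, and $r(u)/d(u)$ if it is resident.

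**Relation to other Moran processes.** The Standard process has one habitat, and the Positional process [Brendborg et al., 2022] has two that do not conflict. The two-colored graphs of Maciejewski and Puleo [2014] have conflicting habitats. The Heterogeneous process reduces to the Two-Graphs process of Melissourgos et al. [2022], as shown by Petsinis et al. [2024]. Our lower bounds for fixation probabilities therefore hold there too.

**Fixation probability and seed selection.** Start with mutants exactly on a *seed set* $S$. Let $\operatorname{fp}(S)$ be the probability that all nodes eventually become mutant. Let $\operatorname{ct}(S)$ be the *coexistence time*, the expected number of steps until one type remains. The optimal value of seed selection with budget $k$ is $\max_{|S|\le k}\operatorname{fp}(S)$. The problem $\mathrm{Fixation}(\mathcal H)$ asks for $\operatorname{fp}(S)$ within additive error $\varepsilon$, given an $\mathcal H$-graph, $S$, and $1/\varepsilon$ in unary.

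Distances between distributions are in total variation, and $[\cdot]$ denotes an indicator.

## 3 Simulating Monotone Systems

A *monotone system* is a continuous-time Markov chain on $\{0,1\}^I$ given by a list of rules. An *up-rule* sets $x_v\leftarrow x_v\vee f(x)$ at rate $\lambda$, and a *down-rule* sets $x_v\leftarrow x_v\wedge f(x)$ at rate $\lambda$. Here $f$ is a circuit of binary AND and OR gates without constants, and $\lambda>0$ is a rational with numerator and denominator in unary.

The constant vectors $\mathbf 0$ and $\mathbf 1$ are absorbing. Let $q_v(x)$ be the rate at which bit $v$ flips in $x$, and let $q(x)=\sum_vq_v(x)$. We require $q(x)\ge1$ for non-constant $x$.

For $b\in\{0,1\}$, a *$b$-funnel* is a set of vectors that the system cannot leave, in which bits can only flip to $b$, and whose only constant vector is all-$b$.

**Theorem 1.** *Let $\mathcal H$ be conflicting. Given a monotone system and $\eta\in(0,1/4]$, one can construct an $\mathcal H$-graph with $I\subseteq V$, in time polynomial in $1/\eta$ and the size of the system, with the following properties. Call the restriction of a configuration to $I$ its* state.

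1. *From any configuration with non-constant state $x$, the distribution of the first node of $I$ to change type is within $\eta$ of $(q_v(x)/q(x))_{v\in I}$. With probability at least $1/2$, this change occurs within $n^5$ steps.*
2. *From any configuration with state in a $b$-funnel, with probability at least $3/4$, within $n^5$ steps the state leaves the funnel or all $n$ nodes have type $b$.*

Both guarantees hold from every configuration. This lets us apply them exponentially many times.

We transform the system in a constant number of stages. Let $T=4|I|/\eta$. For chains on Boolean vectors whose coordinates include $I$, say that $\mathcal Y$ *tracks* $\mathcal X$ with error $\epsilon$ if the following holds. From every initial vector, $\mathcal Y$ can be coupled with a run of $\mathcal X$, started from a possibly random vector with the same restriction to $I$, so that with probability at least $1-\epsilon$:

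- the runs agree on $I$ throughout $[0,T]$, and
- if all coordinates of $\mathcal X$ equal $b$ at time $T$, then so do all coordinates of $\mathcal Y$.

Errors add over stages, and we keep their sum below $\eta/2$. We use two tools. First, changing the flip rates by a total of at most $\epsilon$ in each vector causes error at most $\epsilon T$. The second tool is a standard averaging principle.

**Lemma 1.** *Split the transitions of a finite Markov chain into fast and slow ones, and generate the slow ones by a Poisson clock of rate $\Lambda$. Suppose that from every $z$, the fast transitions alone give a distribution within $\epsilon$ of some $\Pi(z)$ at all times $t\ge h$. Let the* averaged chain *replace the current $z$ by a sample of $\Pi(z)$ at time 0 and after each ring. Then the chains can be coupled to make the same transition at every ring in $[0,T]$, and to agree at time $T$, except with probability $(\Lambda T+2)(\epsilon+\Lambda h)$.*

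In each application, speeding up the fast transitions by a polynomial factor makes this error as small as needed. Below, "large" and "small" mean polynomially large and polynomially small, and each parameter is chosen after the previous ones.

**From circuits to arrows.** An *arrow* $u\to v$ is a rule whose circuit is a single variable $x_u$. An up-arrow transmits only 1s, and a down-arrow only 0s.

First give every gate its own bit, which is reset to the AND or OR of its two input bits at a large rate $\kappa_1$. Each rule reads the bit of its output gate, and so becomes an arrow. With $I$ frozen, the gates become correct in topological order. By Lemma 1, this chain tracks the original system.

Next consider an AND gate $g$ with inputs $u,u'$. Add a helper bit with an up-arrow from $u$ of rate $\kappa_2$, and down-arrows from $u$ and $u'$ of rate $\kappa_2/\theta_1$. Replace the resets of $g$ by an up-arrow and a down-arrow from the helper, each of rate $\kappa_1$.

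With the inputs frozen, the limiting value of the helper is $x_u\wedge x_{u'}$ except with probability at most $\theta_1$, and there is no error when $x_u=x_{u'}$. The averaged flip rate of $g$ is thus off by at most $\kappa_1\theta_1$. OR gates are symmetric. Taking $\theta_1$ small and then $\kappa_2$ large gives a system of arrows that tracks the previous chain. We discard arrows $v\to v$, which have no effect.

**From arrows to undirected edges.** For now, let each node $u$ have a *speed* $\sigma_u$ of our choice, which replaces $1/d(u)$ in its sending rates. Every bit becomes a node of habitat $+$ and speed $\kappa$.

For an up-arrow $u\to v$ of rate $\lambda$, add a clique $C$ on $L$ nodes of speed $\gamma\kappa$, and two *links* $s,s'$ of speeds $\sigma,\sigma'$. Connect them as
$$u\;-\;s\;-\;C\;-\;s'\;-\;v,$$
where each link is adjacent to one node of $C$. All new nodes have habitat $(m,r)=(m_+,r_+)$. With $\rho=m/r$ and $A=\rho^{L-1}$, set
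$$\sigma'=\frac1{\theta\gamma},\qquad \sigma=\frac{\lambda}{m\rho^2A\gamma}.$$
We choose $A$ large, $\theta$ small, $\gamma$ small and $\kappa$ large, in this order.

Apply Lemma 1 with the sends of the links as the slow transitions. Under the fast transitions the bits are frozen, and the number of mutants in $C$ is a biased random walk. Hence $C$ reaches a single type $c$. A lone mutant takes over $C$ with probability $\alpha_1=(1-\rho^{-1})/(1-\rho^{-L})$, and a lone resident with probability $\alpha_0=\alpha_1/A$.

A link whose neighbors agree acquires their type. If they disagree, its limiting type is $c$ with probability $g_c$, where
$$g_1=\frac{\gamma m}{\gamma m+r},\qquad g_0=\frac{\gamma r}{\gamma r+m}.$$
So in the averaged chain, $s'$ contributes the following rates.

| | $v$ flips | $c$ flips |
|---|---|---|
| $c=1,\ x_v=0$ | $\sigma' m g_1$ | $\sigma' r(1-g_1)\alpha_0$ |
| $c=0,\ x_v=1$ | $\sigma' r g_0$ | $\sigma' m(1-g_0)\alpha_1$ |

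The link $s$ contributes the same rates with $u,\sigma$ in place of $v,\sigma'$.

Now apply Lemma 1 again, with the flips of $c$ as the fast transitions. The gadget flips bits at rate $O(1/\theta+\lambda/A)$, uniformly in $\gamma$, while $c$ relaxes at rate $\Omega(1/(\theta\gamma A))$. So the lemma applies for small $\gamma$. There are three cases.

- If $x_u=x_v$, then $c$ takes this value and the gadget flips no bit.
- If $(x_u,x_v)=(1,0)$, the limiting odds of $c=1$ are $A\rho(\sigma/\sigma')(1+O(\gamma))=\frac{\lambda\theta}{m\rho}(1+O(\gamma))$. Thus $v$ flips at averaged rate $\lambda(1+O(\gamma+\lambda\theta))$.
- If $(x_u,x_v)=(0,1)$, then $c=0$ with limiting probability $O(\sigma/(A\sigma'))$. Thus $v$ flips at averaged rate $O(\lambda/A^2)$.

In all cases $u$ flips at rate $O(\sigma\gamma)=O(\lambda/A)$. The gadget therefore reproduces the arrow up to a small change of rates.

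For a down-arrow, exchange the two types and give the gadget habitat $-$. The bits keep habitat $+$, which changes only the constant factor in $\sigma$.

**From speeds to degrees.** Let $U$ be the set of nodes built so far, which we call *inner*. Rescale time so that all speeds are at most 1. The horizon becomes some polynomial $T'$.

We add $H$ *hubs* and $D$ *reservoir nodes*, and join every hub to every reservoir node. The reservoir nodes share one habitat $(m_0,r_0)$. The hubs come in *blocks* of constant size, each satisfying
$$\sum_{h\in\text{block}}\big(m_0\,m(h)-r_0\,r(h)\big)=0.\tag{1}$$
Such blocks exist. If $m_+m_-\le r_+r_-$, give the reservoir habitat $+$. Then a $+$ hub contributes a positive rational to (1), and a $-$ hub a non-positive one. Otherwise give the reservoir habitat $-$. Then the two contributions have opposite signs.

Take $d_0>|U|$ large. Join each inner node $u$ to all hubs of the first few blocks, so that $d(u)=d_0/\sigma_u+O(1)$. Create only as many blocks as this requires. Every hub then has an inner neighbor, and every inner node is adjacent to the first block. Hubs in the same block have equal degrees.

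In time units of $d_0$, the rates on inner edges differ from the prescribed ones by $O(1/d_0)$. Hubs send to inner nodes at total rate $O(H|U|/D)$. We choose $D$ large and last, so that no such send is likely during time $\tau=d_0T'$. Over time $\tau$, the inner nodes then track the monotone system with total error at most $\eta/2$.

*Proof of Theorem 1, Item 1.* From a non-constant vector, the system flips a bit by time $T$ except with probability $1/T\le\eta/4$. That bit has distribution $q_v(x)/q(x)$, so tracking gives the first claim. Steps occur at rate $O(n)$, and we may assume $\tau\le D\le n$. This gives the second claim. ∎

Item 2 uses (1) and is proved in Appendix A.

## 4 Hardness of Computing the Fixation Probability

We reduce from the **PSPACE**-complete problem of evaluating a quantified Boolean formula [Stockmeyer and Meyer, 1973].

**Lemma 2.** *Let $\mathcal H$ be conflicting. There are constants $k$ and $\delta>0$, and a polynomial-time algorithm that maps a quantified Boolean formula $\psi$ to an $\mathcal H$-graph, a set $S$ of $k$ nodes and a number $t$, such that the following hold.*

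1. *If $\psi$ is true, then $\operatorname{fp}(S)\ge1-1/n$, every node $u$ has $\operatorname{fp}(\{u\})\ge n^{-1/\delta}$, and $\operatorname{ct}(S)\le t$.*
2. *If $\psi$ is false, then $\operatorname{fp}(S')\le2^{-n^\delta}$ whenever $|S'|\le\max(k,n^\delta)$, and $\operatorname{ct}(S)\ge2^{n^\delta}t$.*

We first derive the two hardness theorems.

**Theorem 2.** *If $\mathcal H$ is not conflicting, then $\mathrm{Fixation}(\mathcal H)$ is solvable in randomized polynomial time. If $\mathcal H$ is conflicting, it is **PSPACE**-complete, even for $\varepsilon=1/3$ and seed sets of constant size.*

*Proof.* If $\mathcal H$ is not conflicting, we may exchange the types so that $m(u)\ge r(u)$ everywhere. For such graphs, Lemma 1 of Petsinis et al. [2024] states that $\operatorname{ct}(S)\le(n^2\max_um(u)/\min_ur(u))^3$. So $O(\varepsilon^{-2})$ simulations suffice.

For conflicting $\mathcal H$, Lemma 2 gives hardness. For membership, the fixation probabilities solve a nonsingular linear system of dimension at most $2^n$, whose entries are computable in polynomial time. Integer determinants are computable in space polylogarithmic in the size of the matrix [Berkowitz, 1984; Borodin, 1977]. Hence Cramer's rule runs in polynomial space. ∎

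**Theorem 3.** *Let $\mathcal H$ be conflicting. On $\mathcal H$-graphs, each of the following is **PSPACE**-hard to approximate within a factor $2^{n^{\Omega(1)}}$:*

1. *the fixation probability $\frac1n\sum_u\operatorname{fp}(\{u\})$ of a single random mutant;*
2. *the optimal value of seed selection, for every fixed positive budget;*
3. *the coexistence time of a given seed set.*

*Proof.* In the two cases of Lemma 2, the first two quantities are at least $n^{-1/\delta}$ and at most $2^{-n^\delta}$, respectively. The third is at most $t$ and at least $2^{n^\delta}t$, respectively. ∎

The rest of this section proves Lemma 2. Let $\psi=Q_\nu\xi_\nu\cdots Q_1\xi_1\,\varphi$, with $\varphi$ in conjunctive normal form. Let $B$ be the length of $\psi$. By padding, $B$ exceeds any constant we need.

**Counters.** Our monotone system consists of *counters*. Counter $j$ is a set of $N_j$ bits, and its value $c_j$ is the number of 1s among them. Its *output* is $[c_j>N_j/2]$.

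Level $i\in\{1,\dots,\nu\}$ has two *literal* counters, for $\xi_i$ and $\neg\xi_i$, followed by 17 *samplers*. We call these $K=19\nu$ counters *latches* and number them in this order, starting from level 1. Let $F_0$ be $\varphi$ evaluated on the outputs of the literal counters. For $i\ge1$, let $F_i$ be the majority of the outputs of the samplers of level $i$. All $F_i$ are monotone.

There are two more counters, a timer $Z$ and a trigger $W$. Intuitively, the literals switch at random, and the samplers of level $i$ measure how often $F_{i-1}$ holds. The trigger fires before the timer expires when $F_\nu$ usually holds.

Set $\Delta=8\nu+8$, $t_j=j\Delta B$ and $t_*=t_{K+1}$. Let $k_0\le B$ be a constant, fixed later. Each counter has two *barriers*, which may depend on a Boolean input $f$.

| Counter | Input $f$ | $h^\uparrow$ | $h^\downarrow$ |
|---|---|---|---|
| literal $j$, $Q_i=\exists$ | none | $t_j+4B$ | $t_j$ |
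| literal $j$, $Q_i=\forall$ | none | $t_j$ | $t_j+4B$ |
| sampler $j$, $Q_i=\exists$ | $F_{i-1}$ | $t_j+8B(1-f)$ | $t_j+6B+8Bf$ |
| sampler $j$, $Q_i=\forall$ | $F_{i-1}$ | $t_j+6B+8B(1-f)$ | $t_j+8Bf$ |
| $Z$ | none | $k_0$ | $t_*+4B$ |
| $W$ | $F_\nu$ | $t_*+8B(1-f)$ | $t_*+8B+8Bf$ |

The size of a counter is $N_j=h_j^\uparrow+h_j^\downarrow-1$, which does not depend on $f$. Let $N=N_W$, the largest size, and set
$$M=(K+2)N,\qquad R=M^4,\qquad p=R^{-B}.$$

Let $z=[c_Z\ge k_0]$ and $w=[c_W\ge t_*+8B]$. The *mode* is *flooding* if $w=1$, *draining* if $z=w=0$, and *running* otherwise. The *direction* of counter $j$ is
$$\operatorname{dir}_j=w\vee\big(z\wedge[c_j\ge h_j^\uparrow]\big),$$
where 1 means up. Within its range, $c_j$ increases and decreases at the respective rates
$$(z\vee w)+(R-1)\operatorname{dir}_j\qquad\text{and}\qquad(1-w)+(R-1)(1-\operatorname{dir}_j),$$
by flipping a uniformly random eligible bit. Each such flip is a *move*. A move in the counter's direction is *downhill* and has rate $R$. The opposite move is *uphill*. It has rate 1 in the running mode and rate 0 in the other modes.

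This is a monotone system of size $R^{O(1)}$, with a bound independent of $k_0$. Indeed, thresholds have polynomial-size monotone circuits, and $h^\uparrow$ is non-increasing in $f$. The per-bit factor $1/(N_j-c_j)$ is a positive combination of 1 and thresholds of $c_j$. Likewise, $1/c_j$ is a positive combination of 1 and negated thresholds. Every non-constant state has $q(x)\ge1$. The draining states form a 0-funnel, and the flooding states form a 1-funnel.

Our graph is given by Theorem 1 with $\eta=R^{-3}$. It has $n\le R^{C_0}$ nodes, for an integer $C_0$ that depends only on $\mathcal H$. We set $k_0=5C_0+4$. From now on, all probabilities refer to the Moran process on this graph.

**Epochs.** A state is *at rest* if no downhill move is available. The rest states are $\mathbf 0$, $\mathbf 1$, and the running states in which $c_Z=N_Z$, $c_W=0$ and every latch is empty or full. We identify a running rest state with its vector $Y\in\{0,1\}^K$ of outputs.

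Cut the sequence of moves into *epochs*, each ending at the first move that produces a rest state. Write $h_j(Y)$ for the barrier $h_j^\uparrow$ at $Y$ if $Y_j=0$, and for $h_j^\downarrow$ if $Y_j=1$.

**Lemma 3.** *The following hold given any history up to the start of an epoch.*

1. *If the epoch starts at a running rest state $Y$, each event below has probability between $R^{-h}$ and $R^{5-h}$:*
   - *it ends in a running state with latch $j$ flipped, where $h=h_j(Y)$;*
   - *it ends in $\mathbf 0$, where $h=t_*+4B$;*
   - *it ends in $\mathbf 1$, where $h=t_*+8B(1-F_\nu(Y))$.*
2. *If it starts with $c_W\le B$, it enters the flooding mode with probability at most $p^3$. If it starts at $\mathbf 1$, it leaves that mode with probability at most $p^3$.*
3. *If it starts with $c_Z\ge2k_0$, it enters the draining mode with probability at most $R^{3-k_0}$. If it starts at $\mathbf 0$, it leaves that mode with probability at most $R^{3-k_0}$.*

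**Evaluating the formula.** A *run* starts at a running rest state and ends upon reaching $\mathbf 0$ or $\mathbf 1$. Let $\Theta$ be its expected number of epochs, which is finite by Lemma 3.

**Lemma 4.** *Consider a run from any configuration. If $\psi$ is true, it ends in $\mathbf 0$ with probability at most $p^3$, and $\Theta\le2R^{t_*}$. If $\psi$ is false, it ends in $\mathbf 1$ with probability at most $p^3$, and $\Theta\ge R^{t_*}p^{-3}$.*

*Proof.* Let $\pi(Y)$ be the expected number of epochs of the run that start at $Y$, divided by $\Theta$. This is a probability distribution. Write $a\lesssim b$ for $a\le R^{O(1)}b$, with an absolute constant in the exponent. Since $B$ is large, $a\lesssim b$ implies $a\le b/p$.

*Balance.* Fix a latch $j$ and an assignment $s$ to all latches after $j$. Consider a maximal stretch of consecutive epochs whose initial states agree with $s$. Within it, the upward and downward flips of $j$ alternate, so their numbers differ by at most one. A stretch ends only when a later latch flips or the run ends. By Lemma 3, the expected number of stretches is at most $\Theta(K+2)R^{5-t_{j+1}}$.

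Put $\mu_j(Y)=R^{t_j-h_j(Y)}$. Taking expectations and dividing by $\Theta R^{-t_j}$ gives, for $b\in\{0,1\}$,
$$\sum_{Y\in s,\ Y_j=b}\pi(Y)\mu_j(Y)\ \lesssim\sum_{Y\in s,\ Y_j\ne b}\pi(Y)\mu_j(Y)+p^\Delta.\tag{2}$$

*The invariant.* Let $\varphi_0=F_0$. For an assignment $s$ to the levels above $i$, let $\varphi_i(s)$ be the OR (if $Q_i=\exists$) or the AND (if $Q_i=\forall$) of the two values of $\varphi_{i-1}$ obtained by setting the literals of level $i$ to $(1,0)$ and $(0,1)$. Each $\varphi_i$ is monotone and depends only on literals, and $\varphi_\nu$ is the truth value of $\psi$. We claim that for every such $s$,
$$\pi\big(s,\ F_i\ne\varphi_i(s)\big)\le p^8\pi(s)+p^{\Delta-8i}.\tag{3}$$
This is trivial for $i=0$. Assume it for $i-1$, and put $e=p^{\Delta-8(i-1)}$. We treat $Q_i=\exists$. The other case follows by exchanging 0 and 1.

*Literals.* Let $s'$ assign the samplers of level $i$ and all higher levels. Apply (2) to each of the two literals, in both directions. For their values $y,y'$ we get
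$$\pi(s',y,y')\lesssim p^{4(y+y')}\pi(s')+e,\qquad p^{4(y+y')}\pi(s')\lesssim\pi(s',y,y')+e.$$
If $\varphi_i=0$, then by monotonicity only the pair $(1,1)$ can make $\varphi_{i-1}$ true. If $\varphi_i=1$, then $(1,0)$ or $(0,1)$ makes it true. With the induction hypothesis, this gives
$$\begin{aligned}\pi(s',F_{i-1}=1)&\lesssim p^8\pi(s')+e&&\text{if }\varphi_i=0,\\ p^4\pi(s')&\lesssim\pi(s',F_{i-1}=1)+e&&\text{if }\varphi_i=1.\end{aligned}\tag{4}$$
By summing at most $2^{17}$ terms, (4) also holds when $s'$ leaves some samplers of level $i$ unassigned.

*Samplers.* Let $j$ be a sampler of level $i$, and let $s'$ assign the latches after $j$. If $\varphi_i=0$, then (2) and (4) give
$$p^6\pi(s',Y_j=1,F_{i-1}=0)\lesssim\pi(s',F_{i-1}=1)+p^8\pi(s')+e\lesssim p^8\pi(s')+e,$$
and (4) also bounds $\pi(s',Y_j=1,F_{i-1}=1)$. If $\varphi_i=1$, then (4) and (2) give
$$p^4\pi(s',Y_j=0)\lesssim\pi(s',Y_j=0,F_{i-1}=1)+e\lesssim p^6\pi(s')+e.$$
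In both cases $\pi(s',Y_j\ne\varphi_i)\lesssim p^2\pi(s')+p^{-6}e$, and therefore
$$\pi(s',Y_j\ne\varphi_i)\le p\,\pi(s')+p^{-7}e.\tag{5}$$

*Majority.* If $F_i\ne\varphi_i$, then nine samplers are wrong. Fix nine samplers and apply (5) to each in increasing order, summing over the values of the later samplers. The $\pi$-measure of the event that $s$ holds and all nine are wrong is at most $p^9\pi(s)+2^{17}p^{-7}e$. A union bound over at most $2^{17}$ choices proves (3).

*The outcome.* For $i=\nu$, (3) gives $\pi(F_\nu\ne\varphi_\nu)\le2p^8$. By Lemma 3, the probabilities of ending in $\mathbf 0$ and in $\mathbf 1$ are, up to factors in $[1,R^5]$,
$$\Theta R^{-t_*}p^4\qquad\text{and}\qquad\Theta R^{-t_*}\big(\pi(F_\nu=1)+p^8\pi(F_\nu=0)\big).$$
If $\psi$ is true, the second expression forces $\Theta R^{-t_*}\le2$. The run then ends in $\mathbf 0$ with probability at most $2R^5p^4\le p^3$.

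If $\psi$ is false, the first expression forces $\Theta R^{-t_*}\le p^{-4}$. The run then ends in $\mathbf 1$ with probability at most $3R^5p^4\le p^3$. It therefore ends in $\mathbf 0$ with probability at least $1/2$, so $\Theta R^{-t_*}\ge p^{-4}/(2R^5)\ge p^{-3}$. ∎

We can now complete the reduction.

*Proof of Lemma 2.* Start from a configuration with state $\mathbf 0$. By Lemma 3, the draining mode is left within $n^5$ steps with probability at most $n^5R^{3-k_0}\le1/4$. By Item 2 of Theorem 1, the mutants die out within $n^5$ steps with probability at least $1/2$.

Consequently, before absorption, the expected total number of steps taken from state $\mathbf 0$ is at most $2n^5$. This also bounds the expected number of epochs that start at $\mathbf 0$. The same bounds hold for $\mathbf 1$.

Let $S$ consist of $k=2k_0$ bits of $Z$, and let $t=R^{t_*}/p$. Since $n=B^{O(1)}$, we have $B\ge n^\delta$ for a small constant $\delta$.

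*Suppose $\psi$ is true.* Start from any configuration in which all nodes of $S$ are mutant. Extinction requires one of three events: the first epoch enters the draining mode, the run that follows it ends in $\mathbf 0$, or some epoch from $\mathbf 1$ leaves the flooding mode. Their total probability is at most $R^{3-k_0}+p^3+2n^5p^3\le1/n$.

Every node is within distance 2 of a hub of the first block, and that hub is adjacent to all of $S$. So a single mutant can cover $S$ in at most $k+2$ prescribed steps, each of probability $\Omega(n^{-2})$. This gives $\operatorname{fp}(\{u\})\ge n^{-1/\delta}$ for small enough $\delta$.

In expectation there are $O(n^5)$ runs and $O(n^5)$ epochs outside runs. Conditionally on the past, a run has at most $2R^{t_*}$ expected epochs. An epoch has at most $R$ expected moves (see the proof of Lemma 3). A move from a non-constant state takes at most $2n^5$ expected steps. Hence $\operatorname{ct}(S)\le R^{t_*+O(1)}\le t$.

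*Suppose $\psi$ is false.* Let $|S'|\le B$. Then initially $c_W\le B$, and the state is neither $\mathbf 1$ nor a running rest state. Fixation requires that the first epoch, or some epoch from $\mathbf 0$, ends in $\mathbf 1$ or is followed by a run that ends in $\mathbf 1$. By Lemmas 3 and 4,
$$\operatorname{fp}(S')\le(1+2n^5)\cdot2p^3\le p\le2^{-n^\delta}.$$
From $S$, the first epoch ends in a running state with probability at least $1/2$. Hence $\operatorname{ct}(S)\ge R^{t_*}p^{-3}/2\ge2^{n^\delta}t$. ∎

## 5 Conclusion

On undirected graphs, the complexity of estimating the fixation probability depends only on whether two habitats favor opposite types. If none do, simulation is efficient. Otherwise the problem is **PSPACE**-complete, even though selection may be weak and fitness never depends on other agents.

Our construction uses large degrees, and we do not know whether the dichotomy holds on bounded-degree graphs or lattices. It also needs a conflict between habitats, so it does not determine the complexity of the Standard process on directed graphs.

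## A Appendix

### Proof of Lemma 1

Use the same clock for both chains. Its rings cut $[0,T]$ into $\Lambda T+1$ intervals in expectation. Some interval is shorter than $h$ with probability at most $(\Lambda T+2)\Lambda h$. At the end of each longer interval, couple the fast chain with the sample of $\Pi$, which fails with probability at most $\epsilon$. While the chains agree, use the same slow transitions. A union bound finishes the proof. ∎

### Proof of Theorem 1, Item 2

Condition (1) is symmetric in the two types, so let $b=0$. Work in continuous time. Let $\zeta$ be the first time at which the mutants are extinct, the state leaves the funnel, or the time reaches $D^3$. Let $P$ be a sufficiently large polynomial bound that does not depend on $D$. Call a configuration *clean* if all inner nodes are resident, and *dirty* otherwise.

**Dirty time.** Inside the funnel, the monotone system reaches $\mathbf 0$ in expected time at most $|I|$. It therefore does so by time $T$, except with probability $\eta/4$. By tracking, a dirty period that is cut off at $\zeta$ has expected length at most $2\tau$. A new dirty period needs a send from a hub to an inner node, and these occur at rate $O(H|U|/D)$. So the expected dirty time before $\zeta$ is at most $PD^2$.

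**A potential.** Let $a_h=m(h)/d(h)$ and $b_h=r(h)/d(h)$ be the per-edge rates of hub $h$. Let $a_0=m_0/H$ and $b_0=r_0/H$ be those of a reservoir node. Degrees are equal within a block, so (1) gives $\sum_h(a_0a_h-b_0b_h)=0$. With $j$ mutants in the reservoir, define
$$\omega_h(j)=\frac{(D-j)a_h+jb_h}{(D-j)b_0+ja_0},\qquad\Phi=j+\sum_{h\text{ mutant}}\omega_h(j),\qquad\Psi=\sqrt{\Phi+1}.$$
We have $\omega_h(j)=\Theta(H/D)$ and $|\omega_h(j+1)-\omega_h(j)|=O(H/D^2)$. In particular, $\Psi^2\le D+2$.

Consider the edges between hubs and the reservoir, and ignore at first the variation of $\omega_h$ with $j$. The edges at a mutant hub $h$ contribute $(D-j)(a_h-b_0\omega_h)$ to the drift of $\Phi$. Those at a resident hub contribute $j(a_0\omega_h-b_h)$. Both expressions equal
$$\frac{j(D-j)(a_0a_h-b_0b_h)}{(D-j)b_0+ja_0},$$
and these sum to zero over $h$.

Let $J$ be the rate at which $j$ changes. The true drift of $\Phi$ from these edges is thus $O(H^2/D^2)J$. Moreover, each change of $j$ changes $\Phi$ by at least $1/2$ in absolute value.

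A change of $\Phi$ by $y\in[-2,2]$ changes $\Psi$ by at most $y/(2\Psi)-y^2/(48\Psi^3)$. For large $D$, the drift of $\Psi$ from these edges is therefore at most
$$J\left(\frac{O(H^2/D^2)}{\Psi}-\frac1{192\Psi^3}\right)\le-\frac J{400\Psi^3}.\tag{6}$$

The only other transitions that change $\Psi$ are sends from inner nodes to hubs. In a dirty configuration, they contribute drift at most $P/D$. In a clean one they can only decrease $\Psi$, and before $\zeta$ there are two cases.

- Some hub is mutant. An inner neighbor overwrites it at rate $\Omega(1/(H+|U|))$, which lowers $\Psi$ by $\Omega(D^{-3/2})$.
- No hub is mutant. Then $j\ge1$, $J=\Omega(j/D)$ and $\Psi^2=j+1$, so (6) is $-\Omega(D^{-3/2})$.

So the drift of $\Psi$ in a clean configuration is at most $-D^{-3/2}/P$.

**Absorption.** By Dynkin's formula, the expected clean time before $\zeta$ is at most
$$PD^{3/2}\Big(\sqrt{D+2}+\frac PD\cdot PD^2\Big).$$
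Hence $\mathbb E[\zeta]=O(P^3D^{5/2})$. For a large enough polynomial $D$, we get $\zeta<D^3$ with probability at least $7/8$. The expected number of steps by time $D^3$ is $O(n^4)$, so this number exceeds $n^5$ with probability at most $1/8$. ∎

### Proof of Lemma 3

We use only Item 1 of Theorem 1. Note that $q(x)\le(K+2)(R+1)\le R^2$.

**Settling.** We first prove the following claim.

$(\ast)$ *From a state not at rest, with probability at least $1/2$, a rest state is reached within $16M^2$ moves, all of them downhill.*

Order the counters as follows: all literals, then the samplers by level, then $Z$ and $W$. Each input depends only on earlier counters. Call a move *useful* if it is the downhill move of the first counter that has one.

Along downhill moves the mode changes at most once, from running to flooding. Within a mode, the first unsettled counter keeps its direction, and the earlier counters stay put. So at most $2M$ useful moves occur before rest or an uphill move.

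Each move is useful with probability at least $R/q(x)-\eta\ge1/(2M)$. The expected number of moves until rest or an uphill move is thus at most $4M^2$. This number exceeds $16M^2$ with probability at most $1/4$. Before rest, each move is uphill with probability at most $(K+2)/R+\eta\le2M^{-3}$. A union bound over $16M^2$ moves proves $(\ast)$.

By $(\ast)$, an epoch has at most $1+32M^2\le R$ moves in expectation. It has more than $R$ moves with probability at most $R^{-N}$. We add this term to each upper bound below, and otherwise consider only epochs of at most $R$ moves.

**Independent coins.** Suppose that $0<c_j<N_j$ and that counter $j$ moves next. Given the past, the odds that the move is uphill are at most
$$\frac{1+\eta q(x)}{R-\eta q(x)}\le\frac1{R-1}.$$
So we can give the counters independent sequences of independent coins, each showing heads with probability $1/R$, such that a move from an interior value is uphill only if that counter's next coin shows heads. To build this coupling, first draw which counter moves. Then draw the sign of the move, using a fresh uniform variable of that counter. Finally draw the rest of the configuration conditionally.

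Call a counter *$h$-bad* if some block of consecutive coins among its first $R$ has at least $h-1$ more heads than tails. By the gambler's ruin formula, for $h\le N$ this has probability at most
$$R(R-1)^{1-h}\le2R^{2-h}.$$
These events are independent for different counters. A counter that travels a net distance $h$ against an unchanged direction is $h$-bad. Indeed, after it last leaves its starting value, it gains another $h-1$ through moves from interior values.

**Items 2 and 3.** The direction of $W$ is down whenever $c_W<t_*$, and up in the flooding mode. So both events in Item 2 require $W$ to be $(t_*-B)$-bad. Since $t_*\ge16B$, their probability is at most $p^3$.

The direction of $Z$ is up whenever $c_Z\ge k_0$, and down in the draining mode. So both events in Item 3 require $Z$ to be $k_0$-bad or $W$ to be $t_*$-bad. Their probability is at most $R^{3-k_0}$.

**Item 1, upper bounds.** Ending in $\mathbf 0$ requires $Z$ to be $(t_*+4B)$-bad, which gives the bound for that event.

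For the other events, note that as long as the mode has been running, the output of a latch can change only if that latch is $8B$-bad.

Suppose latch $j$ flips, and let $h=h_j(Y)\le t_*$. If neither $Z$ nor $W$ is $t_*$-bad, the mode stays running. If the input of $j$ stays the same, then $j$ is $h$-bad. Otherwise $j$ is $(h-8B)$-bad and another latch is $8B$-bad. By independence, the total probability is at most
$$R^{-N}+4R^{2-t_*}+2R^{2-h}+4KR^{4-h}\le R^{5-h}.$$

Ending in $\mathbf 1$ requires $W$ to be $t_*$-bad, which suffices when $F_\nu(Y)=1$. Let $F_\nu(Y)=0$. If no other counter is $8B$-bad, then $z$ and all latch outputs are unchanged until flooding begins, so $W$ is $(t_*+8B)$-bad. Otherwise $W$ is $t_*$-bad and another counter is $8B$-bad. The same calculation applies.

**Item 1, lower bounds.** Let the relevant counter ($j$, $Z$ or $W$) make $h$ consecutive uphill moves, which reverses its direction. Let the epoch then finish with downhill moves only. This produces the required outcome.

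The total rate $q(x)$ is $K+2$ before the first uphill move, and $R+K+2$ before each of the others. By $(\ast)$, the probability is at least
$$\frac12\left(\frac1{K+2}-\eta\right)\left(\frac1{R+K+2}-\eta\right)^{h-1}\ge\frac{R^{1-h}}{8(K+2)}\ge R^{-h}.\qquad∎$$
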